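\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb A}
\def\ag{\mathfrak a}
\def\cc{\mathfrak c}
\def\II{\mathfrak I}
\def\JJ{\mathfrak J}
\def\BB{\mathfrak B}
\def\OO{\mathcal O}
\def\RR{\mathcal R}
\def\LL{\mathcal L}
\def\KK{\boldsymbol K}
\def\YY{\boldsymbol Y}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\bsl{\backslash}
\def\osc{\operatorname{osc}}
\def\Rem{\operatorname{Rem}}

\title[The remainder in the trace formula]{Geometric classes and the exact order of the remainder in the trace formula in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F72, 20G35, 20G15}
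\keywords{trace formula, function field, unipotent contribution, truncation, remainder}

\begin{document}

\begin{abstract}
For a reductive group over a global field of characteristic $p>0$, Lemaire has decomposed the unipotent contribution to the trace formula by geometric orbits, each term being asymptotic to a truncated integral. We bound the remainder by an explicit function of the truncation parameter, read off from the Dynkin diagram. For split groups we prove that this function is the exact order of the remainder, polynomial factors included, and we also find the exact order for inner forms of $\mathrm{GL}_n$. The upper bound holds for every $p$ and every truncation parameter, for the sum over all geometric classes of a twisted space, and for all integrable test functions of finite level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The expansion by orbits and its remainder}
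Let $F$ be a global field of characteristic $p>0$, with field of constants $\mathbb F_q$ and ad\`ele ring $\A$, and let $G$ be a connected reductive $F$-group. The coarse geometric expansion of the twisted trace formula for $G(\A)$ is due to Labesse and Lemaire \cite{LL}. In the untwisted case, Lemaire \cite{Le} has refined its unipotent term. That term collects the \emph{true unipotents} of $G(F)$, those lying in the unipotent radical of a parabolic $F$-subgroup. To a geometric orbit $\OO$ containing true unipotents, a function $f\in C_c^\infty(G(\A))$ and a truncation parameter $T$, he attaches a kernel $k_\OO$ and a modified kernel $k^T_\OO$. Let $d_0(T)$ be the least value of a simple root on $T$. His main theorem \cite[1.7.1]{Le} says that, for $d_0(T)$ large:
\begin{enumerate}
\item[(i)] the integral $\JJ^T_\OO(f)$ of $k^T_\OO$ converges absolutely;
\item[(ii)] it is a polynomial-exponential function of $T$;
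\item[(iii)] it is asymptotic to the integral $\II^T_\OO(f)$ of $k_\OO$ over the Siegel set truncated at $T$.
\end{enumerate}
The precise form of (iii) is that, in each cone $d_0(T)\ge\epsilon\|T\|$, the \emph{remainder} $\II^T_\OO(f)-\JJ^T_\OO(f)$ is $O(q^{-\epsilon'\|T\|})$ for some unspecified $\epsilon'>0$ \cite[5.3.2]{Le}. The remainders add up to zero \cite[4.2.2]{Le}, so they cannot be seen in the coarse expansion. Our aim is to find their size. The proof of the upper bound will also remove the restrictions to unipotent classes, to untwisted groups and to compact support.

Over number fields, the study of $\II^T_\OO(f)$ goes back to Arthur \cite{A3}, and the modified kernels were proposed by Hoffmann \cite{Ho}. The first convergence theorems are those of Chaudouard--Laumon \cite{CL} (over function fields) and Chaudouard \cite{C}, for Lie algebras. Finis and Lapid \cite{FL} treat all geometric classes of a group over $\mathbb Q$, for test functions with integrable derivatives. After work of Parab \cite{P}, Wakatsuki \cite{W} has extended this to twisted groups over $\mathbb Q$. In \cite{FL} and \cite{W} the remainder is bounded by a multiple of $(1+\|T\|)^re^{-d_0(T)}$. Over function fields, Ladny \cite{La} has continued \cite{Le} in another direction, the expansion in local distributions for large $p$. We know of no earlier determination of the order of the remainder in higher rank.

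We borrow two ideas from these papers. Exceptional rational points are counted by enclosing them in a hypersurface, as in \cite{CL,C,FL,Le}. Bruhat cells are estimated through intertwining integrals and spherical functions, as in \cite{FL,W}.

\subsection{Classes and kernels}\label{kernels}
As in \cite{LL}, let $\wt G$ be a twisted $G$-space with $\wt G(F)\neq\emptyset$, and let $\omega$ be a unitary character of $G(\A)$ trivial on $A_{\wt G}(\A)G(F)$. The usual notation is recalled in \ref{notation}. The space $\wt G$ defines a permutation $\theta$ of the set $\Delta$ of simple relative roots. Let $\wt\Delta$ be the set of its orbits. For $o\in\wt\Delta$, let $\alpha_o$ and $\varpi_o$ be the averages over $o$ of the simple roots and of the fundamental weights.

By a \emph{class} we mean a nonempty intersection of a coarse class of \cite[3.3]{LL} with a $G(\overline F)$-conjugacy class of $\wt G$. For a standard parabolic subspace $\wt P=\wt M_PU_P$ and $\gamma\in\wt M_P(F)$, the generic rational elements of $\gamma U_P$ all lie in one class $\kappa_P(\gamma)$ (Proposition \ref{classes}). For a class $\cc$, put
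\begin{align}
k_{P,\cc}(x)&=\sum_{\gamma\in\wt M_P(F),\ \kappa_P(\gamma)=\cc}\ \int_{U_P(\A)}f(x^{-1}\gamma ux)\,du,\qquad k_\cc=k_{G,\cc},\label{kP}\\
k^T_\cc(x)&=\sum_{\wt P}\epsilon_P\sum_{\xi\in P(F)\bsl G(F)}\wh\tau_{\wt P}(H_0(\xi x)-T)\,k_{P,\cc}(\xi x).\label{kT}
\end{align}
Let $\chi^T$ be the characteristic function of the set of $x$ such that
\[
\varpi_o(H_0(\xi x)-T)\le0\quad\text{for all }\xi\in G(F),\ o\in\wt\Delta .
\]
With $\YY_Q=A_{\wt G}(\A)Q(F)\bsl G(\A)$, define
\[
\JJ^T_\cc(f)=\int_{\YY_G}k^T_\cc(x)\omega(x)\,dx,\qquad
\II^T_\cc(f)=\int_{\YY_G}\chi^T(x)k_\cc(x)\omega(x)\,dx .
\]
If $\wt G=G$, the true unipotents in an orbit $\OO$ form a class. For this class the condition in \eqref{kP} is the condition $\xi_{P,\OO}(\gamma)=1$ of \cite[1.7]{Le}. Moreover $\chi^T$ is Arthur's truncation function for $d_0(T)$ large (Lemma \ref{chi}). So for $\omega=1$ we recover $\JJ^T_\OO(f)$ and $\II^T_\OO(f)$.

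\subsection{The results}
Join two distinct elements of $\wt\Delta$ if they contain non-orthogonal roots. For $o\in\wt\Delta$, delete $o$ and its neighbours from this graph, let $J$ run over the connected components of what is left, and put
\[
v_o(T)=\prod_J\Big(1+\sum_{o'\in J}|\alpha_{o'}(T)|\Big)^{|J|},\qquad
E_e(T)=\sum_{o\in\wt\Delta}v_o(T)\,q^{-e\,\alpha_o(T)},\qquad E=E_1 .
\]
For example, if $G=\mathrm{SL}_4$ and $T$ is dominant,
\[
E(T)=(1+\alpha_3(T))q^{-\alpha_1(T)}+q^{-\alpha_2(T)}+(1+\alpha_1(T))q^{-\alpha_3(T)} .
\]

For a compact open subgroup $K$ of $G(\A)$, let $L^1_K$ be the space of integrable $K$-bi-invariant functions on $\wt G(\A)$. As in \cite{LL}, a function on $\ag_{0,\mathbb Q}$ is in PolExp if its restriction to every lattice is a finite sum of polynomials times unitary characters.

\begin{theorem}\label{A}
Let $f\in L^1_K$ and let $T\in\ag_0$ be arbitrary.
\begin{enumerate}
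\item[(i)] We have $\sum_\cc\int_{\YY_G}\big(|k^T_\cc|+\chi^T|k_\cc|\big)\,dx\le C_{K,T}\|f\|_1$, with $C_{K,T}$ independent of $f$.
\item[(ii)] For each class $\cc$, the function $T\mapsto\JJ^T_\cc(f)$ is in \textup{PolExp}.
\item[(iii)] With $C_K$ independent of $f$ and $T$, we have
\[
\sum_\cc\int_{\YY_G}\big|k^T_\cc(x)-\chi^T(x)k_\cc(x)\big|\,dx\le C_K\,\|f\|_1\,E(T).
\]
\end{enumerate}
\end{theorem}

For the lower bound take $\wt G=G$, $\omega=1$ and $\Delta\neq\emptyset$. Let $m_\alpha$ be the multiplicity of the root $\alpha$. Let $\RR$ be the regular $F$-stratum of \cite{Le}, described in \ref{regular}. It is a union of classes, over which we sum to define $\II^T_\RR$ and $\JJ^T_\RR$. For split $G$ it is the single class attached to the regular unipotent orbit.

\begin{theorem}\label{B}
Let $f\in C_c^\infty(G(\A))$ with $f\ge0$ and $f(1)>0$. For $d_0(T)$ large enough,
\[
\II^T_\RR(f)-\JJ^T_\RR(f)\ \asymp\ \sum_{\alpha\in\Delta}v_\alpha(T)\,q^{-m_\alpha\alpha(T)} ,
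\]
that is, the ratio of the two sides lies between two positive constants independent of $T$.
\end{theorem}

\begin{corollary}\label{Cor}
For such an $f$, put $\Rem(T)=\sum_\OO|\II^T_\OO(f)-\JJ^T_\OO(f)|$, and let $d_0(T)$ be large.
\begin{enumerate}
\item[(i)] If $G$ is split, then $\Rem(T)\asymp E(T)$.
\item[(ii)] If $G=\mathrm{GL}_n(\mathcal D)$, with $\mathcal D$ a central division algebra of dimension $m$ over $F$, then $\Rem(T)\asymp E_m(T)$.
\item[(iii)] For any $G$, the function $\Rem(T)$ tends to $0$ as $d_0(T)\to\infty$ if and only if no two simple roots are orthogonal.
\end{enumerate}
\end{corollary}

\begin{remark}
By (i), neither the exponents nor the polynomial factors of $E(T)$ can be improved. The norm $\|f\|_1$ is also needed. Indeed, let $G$ be semisimple and $f=h*h^\vee$, where $h\ge0$ and $h^\vee(g)=h(g^{-1})$. The Cauchy--Schwarz inequality gives $\sum_{\gamma\in G(F)}f(x^{-1}\gamma x)\ge\|f\|_1/\mathrm{vol}(\YY_G)$ for every $x$.
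\end{remark}

\subsection{What is not proved}
For the other non-split groups, our results only place $\Rem(T)$ between constant multiples of $\sum_\alpha v_\alpha(T)q^{-m_\alpha\alpha(T)}$ and of $E(T)$. We do not close this gap, and we prove no lower bound in the twisted case.

\subsection{Organisation}
Part I contains the estimates that do not involve $T$. Section \ref{S2} constructs $\kappa_P$, with a uniform bound on the degree of the exceptional sets, without using a Jordan decomposition over $F$. Section \ref{S3} bounds the kernels pointwise. In Part II, Section \ref{S4} proves Theorem \ref{A}, and Section \ref{S5} proves Theorem \ref{B} and the corollary.

\part*{Part I: classes and rational sums}

\section{Generic classes}\label{S2}

\subsection{Notation and reminders}\label{notation}
Implied constants may depend on $\wt G$, on $K$ and on auxiliary data fixed along the way. They never depend on $T$ or on the variable point. Until Section \ref{S5} they do not depend on $f$. We write $x^+=\max(x,0)$.

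\medskip
\textit{\S1. Roots. ---} Fix a minimal parabolic $F$-subgroup $P_0=M_0U_0$, with maximal split torus $A_0\subset M_0$. Fix $\delta_0\in\wt G(F)$ normalising $P_0$ and $M_0$, and define $\theta$ by $\delta_0g=\theta(g)\delta_0$. Fix an admissible maximal compact subgroup $\KK$. The map $H_0:G(\A)\to\ag_0$ is given by $q^{\chi(H_0(umk))}=|\chi(m)|$ for the rational characters $\chi$ of $M_0$. For $Q$ standard, $H_Q$ is its projection to $\ag_Q$, and $\Delta^Q\subset\Delta$ is the set of simple roots of $M_Q$. Put $2\rho=\sum_{\beta>0}m_\beta\beta$. A nonempty fibre $\{H_Q=H\}$ in $Q(F)\bsl G(\A)$ has measure a constant times $q^{-2\rho(H)}$. Unipotent groups carry their Tamagawa measures.

For $w$ in the relative Weyl group $W$, let $\dot w\in G(F)$ be a representative, and let $S(w)\subset\Delta$ be the set of simple roots occurring in a reduced word. The weights $\varpi_\alpha$ are dual to the simple coroots and vanish on $\ag_G$.

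The standard parabolic subspaces are the $\wt P=P\delta_0$ with $P$ standard and $\theta$-stable. The function $\wh\tau_{\wt P}$ is the characteristic function of $\{\varpi_o>0\text{ for all }o\not\subset\Delta^P\}$, and $\epsilon_P$ is $-1$ raised to the number of such orbits $o$. The sum over $\xi$ in \eqref{kT} is finite \cite[3.7.1]{LW}. We put
\[
\mu_o(H)=\min_{\alpha\in o}\alpha(H),\qquad
\osc(H)=\sum_{o\in\wt\Delta}\big(\max_{\alpha\in o}\alpha(H)-\mu_o(H)\big).
\]
Thus $\osc$ is a norm on $\ag_0^G/(\ag_0^G)^\theta$, and for each $o$
\begin{equation}\label{slack}
\osc(H)+\mu_o(H)\ge\alpha_o(H)+|\Delta|^{-1}\osc(H).
\end{equation}

\medskip
\textit{\S2. Coordinates. ---} Fix an $A_0$-equivariant isomorphism of $F$-varieties $j:\mathrm{Lie}(U_0)\to U_0$ whose differential at $0$ is the identity (\cite[21.19--21.20]{B}, \cite[3.4]{Le}). For standard $P\subset P'$, it identifies $N=U_P\cap M_{P'}$ with its Lie algebra. We call a closed subset of $N_{\overline F}$ \emph{$(d,e)$-small} if it has codimension at least $e$ and is defined, in these coordinates, by equations of degree at most $d$. The group law is polynomial. So all translates of such a set are $(d',e)$-small, with $d'$ depending only on $d$ and $G$.

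\medskip
\textit{\S3. Reduced points. ---} Fix a place $v$ and a uniformiser $\pi_v$. Let $\BB\subset A_0(F_v)$ be the group of the $\lambda(\pi_v)$, for $\lambda$ a cocharacter of $A_0$. It is $\theta$-stable, and $H_0(\BB)$ is a lattice of $\ag_0$. Given a constant $c_0$, we call $y\in G(\A)$ \emph{$P$-reduced} if $\alpha(H_0(y))\ge-c_0$ for all $\alpha\in\Delta^P$. Such a point satisfies
\begin{equation}\label{red}
y\in P_0(F)U_P(\A)\,a\,\Omega,\qquad a\in\BB,\quad H_0(a)=H_0(y)+O(1),
\end{equation}
where the compact set $\Omega$ depends only on $c_0$. Indeed $[P_0]=P_0(F)\bsl P_0(\A)^1$ is compact, and for these $a$, conjugation by $a^{-1}$ keeps a given compact subset of $(P_0\cap M_P)(\A)$ within a fixed compact set.

\medskip
\textit{\S4. The partition. ---} Fix once and for all a sufficiently regular $T_1$, and let $F^Q=F^Q_{P_0}(\cdot,T_1)$ be Arthur's characteristic function on $\YY_Q$. Its support is compact modulo $Q(F)U_Q(\A)A_Q(\A)$. For $P$ standard we have (\cite{A1}, \cite[3.6]{LW}, \cite[ch.~3]{LL})
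\begin{equation}\label{part}
\sum_{P_0\subset Q\subset P}\ \sum_{\xi\in Q(F)\bsl P(F)}F^Q(\xi x)\,\tau_Q^P(H_Q(\xi x)-T_1)=1 .
\end{equation}
For $H\in\ag_Q$, the condition $\tau_Q^P(H-T_1)=1$ means that $\alpha(H)>\alpha(T_{1,Q})$ for all $\alpha\in\Delta^P\smallsetminus\Delta^Q$, where $T_{1,Q}$ is the projection of $T_1$ to $\ag_Q$. It implies $\alpha(H)\ge0$ for all $\alpha\in\Delta^P$.

\subsection{Labellings}
We isolate the only property of classes that will be used.

\begin{definition}\label{lab}
Let $e\ge1$ be an integer with $e\le m_\alpha$ for all $\alpha\in\Delta$. A \emph{labelling of codimension $e$} is a map $\kappa$ from $\wt G(F)$ to a set, invariant under $G(F)$-conjugation, for which there is an integer $d$ with the following property. For every $\wt P$ and every $\gamma\in\wt M_P(F)$, the function $u\mapsto\kappa(\gamma u)$ on $U_P(F)$ is constant outside a $(d,e)$-small subset of $U_P$.
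\end{definition}

Since $U_P(F)$ is Zariski dense in $U_P$, the constant is well defined. We denote it by $\kappa_P(\gamma)$. It is invariant under $M_P(F)$-conjugation. All the definitions of \ref{kernels} make sense for a labelling, with $\cc$ running over its values.

\begin{lemma}\label{trans}
Let $\wt P\subset\wt P'$, $N=U_P\cap M_{P'}$ and $\gamma\in\wt M_P(F)$. Then $\kappa_{P'}(\gamma\nu)=\kappa_P(\gamma)$ for all $\nu\in N(F)$ outside a $(d',e)$-small set $Z_\gamma$, with $d'$ independent of $\gamma$. In particular, $\kappa_{P'}$ is a labelling of $\wt M_{P'}$.
\end{lemma}

\begin{proof}
Let $Z\subset U_P=NU_{P'}$ be the small set attached to $\gamma$, and put $Z_\gamma=\{n\in N: nU_{P'}\subset Z\}$. This set has codimension at least $e$. It is defined by the coefficients of the equations of $Z$, viewed as polynomials on $U_{P'}$. If $\nu\notin Z_\gamma$, a generic rational element of $\nu U_{P'}$ avoids $Z$.
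\end{proof}

\subsection{The case of geometric classes}

\begin{proposition}\label{classes}
The map sending an element of $\wt G(F)$ to its class is a labelling of codimension $1$.
\end{proposition}

\begin{proof}
The coarse class is constant on $\gamma U_P(F)$ \cite[3.3.2]{LL}. It remains to treat geometric conjugacy, and we work over $\overline F$.

We first show that $\gamma U_P$ meets only finitely many conjugacy classes. Let $g$ and $U$ be the images of $\gamma$ and $U_P$ in the linear algebraic group $\mathrm{Aut}(G_{\rm ad})$, and let $g_s$ be the semisimple part of $g$. For $u\in U$, the semisimple part of $gu$ lies in $g_sU$, so it is $U$-conjugate to $g_s$ \cite[9.3]{B}. Hence $gu$ is $U$-conjugate to $g_s$ times a unipotent element of the centraliser of $g_s$. This centraliser has reductive identity component \cite{St}. Such a group has finitely many unipotent classes, in every characteristic \cite[I.4.1]{Sp}. So $gU$ meets finitely many $G_{\rm ad}$-classes. The map $\gamma G_{\rm der}\to\mathrm{Aut}(G_{\rm ad})$ is $G_{\rm der}$-equivariant with finite fibres, which proves the claim. It follows that some $\gamma'$ is conjugate to $\gamma u$ for all $u$ in a dense open subset of $U_P$.

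Now consider the set of triples $(\gamma,\gamma',u)\in\wt M_P\times\wt G\times U_P$ such that $\gamma u$ is conjugate to $\gamma'$. It is constructible, so it is a Boolean combination of the zero sets of finitely many regular functions $h_i$. For $\gamma$ and $\gamma'$ as above, let $h$ be the product of those $h_i(\gamma,\gamma',\cdot)$ that are not identically zero. Its degree is bounded independently of $\gamma$. Membership in the constructible set does not vary on $\{h\ne0\}$, and by density it holds there.
\end{proof}

\begin{proposition}\label{GLD}
Let $\wt G=G=\mathrm{GL}_n(\mathcal D)$ and $m=\dim_F\mathcal D$. Label each true unipotent by its orbit, and give all other elements one further label. This is a labelling of codimension $m$.
\end{proposition}

\begin{proof}
All roots have multiplicity $m$. The true unipotents form a coarse class, so we may assume that $\gamma$ is one. A true unipotent with Jordan type $\lambda$ over $\mathcal D$ has an orbit of dimension $m(n^2-\sum_i\lambda_i'^{\,2})$, where $\lambda'$ is the dual partition. This is a multiple of $2m$.

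Let $r$ be the dimension of the $M_P$-orbit of $\gamma$. The generic orbit of $\gamma U_P$ has dimension $r+2\dim U_P$ \cite[1.3]{LS}. The other orbits meeting $\gamma U_P(F)$ lie in its boundary, so they have dimension at most $r+2\dim U_P-2m$. Let $X$ be the union of all unipotent orbits of at most that dimension. It is closed, and there are finitely many possibilities for $X$. For any orbit $\OO$ we have $\dim(\OO\cap\gamma U_P)\le\frac12(\dim\OO-r)$ \cite[1.2]{Lu}. Hence $\{u\in U_P:\gamma u\in X\}$ is $(d,m)$-small, with $d$ independent of $\gamma$.
\end{proof}

\section{Bounds for rational sums}\label{S3}

In Sections \ref{S3} and \ref{S4}, we fix a labelling of codimension $e$, and $f\in L^1_K$.

\subsection{Three lemmas}

\begin{lemma}\label{height}
Let $w\in W$.
\begin{enumerate}
\item[(i)] We have $\rho-w^{-1}\rho=\sum_{\alpha\in S(w)}r_\alpha\alpha$ with $r_\alpha\ge m_\alpha$.
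\item[(ii)] Let $H=H_0(y)$ satisfy $\alpha(H)\ge-O(1)$ for $\alpha\in S(w)$, and let $\xi\in P_0(F)\dot wP_0(F)$. Then
\[
H_0(\xi y)=H-\sum_{\alpha\in S(w)}n_\alpha\alpha^\vee\quad\text{with}\quad n_\alpha\ge\alpha(H)-O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced word $w=s_{\alpha_l}\cdots s_{\alpha_1}$ and put $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$. The $\beta_i$ are the indivisible positive roots made negative by $w$, and they lie in the span of $S(w)$. At the first index $i$ with $\alpha_i=\alpha$, the root $\beta_i$ contains $\alpha$ with coefficient $1$ and has multiplicity $m_\alpha$. Since $\rho-w^{-1}\rho=\sum_{\beta>0,\,w\beta<0}m_\beta\beta$, this gives (i).

For (ii), we have $H_0(\xi y)=wH+H_0(\dot wu)$ for some $u\in U_0(\A)$, and $wH=H-\sum_i\beta_i(H)\alpha_i^\vee$. Finally $H_0(\dot wu)$ is a combination of the $\alpha^\vee$, $\alpha\in S(w)$, with coefficients bounded above (\cite[3.3]{LW}, \cite[ch.~3]{LL}).
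\end{proof}

\begin{lemma}\label{sph}
\begin{enumerate}
\item[(i)] For $b\in A_0(\A)$, $H'=H_0(b)$ and $Y\in\ag_0$, we have
\[
\int_{[P_0]}\#\{\xi\in P_0(F)\bsl P_0(F)\dot wP_0(F):H_0(\xi pb)=Y\}\,dp\ll q^{\rho(H')+\rho(wH')-2\rho(Y)}.
\]
\item[(ii)] If $\varphi\ge0$ is a $\KK$-bi-invariant function on $G(\A)$, then
\[
\int_{G(\A)}\varphi(g)\,q^{\sum_{\alpha\in\Delta}m_\alpha\alpha(H_0(g))^+}dg\le|W|\,\|\varphi\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_w=U_0\cap\dot w^{-1}U_0\dot w$. Let $V(X)$ be the volume of the set of $u\in U_w(\A)\bsl U_0(\A)$ with $H_0(\dot wu)=X$. In (i), write $p=um$, unfold the sum over $\xi$, and conjugate $u$ by $mb$. Up to a constant, the integral becomes
\[
q^{\rho(H')-\rho(wH')}\,V(Y-wH').
\]
So it is enough to show that $V(X)\ll q^{-2\rho(X)}$, which is the case $b=1$. The function $x\mapsto\#\{\xi\in P_0(F)\bsl G(F):H_0(\xi x)=X\}$ is right $\KK$-invariant, and its integral over $G(F)\bsl G(\A)$ is $\ll q^{-2\rho(X)}$. It is therefore $\ll q^{-2\rho(X)}$ on the compact image of $[P_0]$. This proves (i).

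For (ii) we may assume that $\varphi$ has compact support. For real $\lambda$, put $e_\lambda=q^{(\lambda+\rho)\circ H_0}$ and $\wh\varphi(\lambda)=\int\varphi\,e_\lambda$. Then $\int e_\lambda(xg)\varphi(g)\,dg=\wh\varphi(\lambda)e_\lambda(x)$. If $\lambda-\rho$ is strictly dominant, the integral $\int_{U_w(\A)\bsl U_0(\A)}e_\lambda(\dot wux)\,du$ converges, by the bound on $V$ and Lemma \ref{height}. It is a positive multiple of $e_{w^{-1}\lambda}(x)$. Hence $\wh\varphi(\lambda)=\wh\varphi(w^{-1}\lambda)$ for these $\lambda$, and for all $\lambda$ by analyticity. In particular $\wh\varphi(\sigma\rho)=\wh\varphi(-\rho)=\|\varphi\|_1$ for all $\sigma\in W$. It remains to note that $\max_\sigma(\rho+\sigma\rho)(X)=\sum_{\beta>0}m_\beta\beta(X)^+$.
\end{proof}

\begin{lemma}\label{grid}
Let $P\subsetneq P'$ be standard, $N=U_P\cap M_{P'}$, and $y\in a\Omega$ with $a\in\BB$. Let $s$ be the least value on $H_0(a)$ of a root of $N$. Let $h$ be an integrable function on $N(\A)$ that is right invariant under $L=N(\A)\cap yKy^{-1}$. If $s$ exceeds a constant depending on $K$ and $\Omega$, then:
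\begin{enumerate}
\item[(i)] $\int_{N(\A)}h(n)\,dn=\sum_{\nu\in N(F)}h(\nu)$;
\item[(ii)] $\sum_{\nu\in N(F)\cap Z}|h(\nu)|\ll_d q^{-es}\sum_{\nu\in N(F)}|h(\nu)|$ for every $(d,e)$-small set $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact open subgroup $K_0=K_{0,v}\times K_0^v$ contained in $cKc^{-1}$ for all $c\in\Omega$. Then $L\supset N(\A)\cap aK_0a^{-1}$.

By strong approximation and the compactness of $N(F)\bsl N(\A)$, there is a compact set $\Omega_v\subset N(F_v)$ with $N(\A)=N(F)\big(\Omega_v\times(K_0^v\cap N(\A^v))\big)$. For $s$ large, $a^{-1}\Omega_va\subset K_{0,v}$, and so $N(\A)=N(F)L$. The function $n\mapsto\sum_\nu h(\nu n)$ is then constant, which gives (i).

Choose a rational basis of $\mathrm{Lie}(N)$ consisting of weight vectors, with weights $\beta_1,\dots,\beta_n$. Choose a compact open subgroup $\Lambda\subset\A$ with $j(\Lambda^n)\subset K_0$. By Riemann--Roch,
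\begin{equation}\label{RR}
\#(F\cap t\Lambda)\asymp\max(1,|t|)\qquad(t\in\A^\times).
\end{equation}
So there are sets $B_i\subset F\cap\beta_i(a)\Lambda$, all of the same cardinality $\ell\gg q^s$. Put $B=j(\prod_iB_i)\subset N(F)\cap L$.

An irreducible variety of dimension $k$ and degree $\delta$ has at most $\delta\ell^k$ points in $\prod_iB_i$. To see this, slice it by a coordinate that is not constant on it, and apply B\'ezout's inequality and induction. The components of $\nu^{-1}Z$ have bounded total degree, so $\#(B\cap\nu^{-1}Z)\ll\ell^{n-e}$ uniformly in $\nu$. Therefore
\[
\ell^n\sum_{\nu\in N(F)\cap Z}|h(\nu)|=\sum_{\nu\in N(F)}|h(\nu)|\,\#(B\cap\nu^{-1}Z)\ll\ell^{n-e}\sum_{\nu\in N(F)}|h(\nu)|.\qedhere
\]
\end{proof}

\subsection{The sum over a Bruhat cell}
Let $P$ be $\theta$-stable and let $S(w)\subset\Delta^P$. Put
\[
\Sigma_{P,w}(y)=\sum_{\gamma\in M_P(F)\cap P_0(F)\dot wP_0(F)}\ \int_{U_P(\A)}|f(y^{-1}\gamma\delta_0uy)|\,du .
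\]
It is essential for what follows that the next bound contains no polynomial factor.

\begin{proposition}\label{cell}
If $y$ is $P$-reduced and $H=H_0(y)$, then
\[
\Sigma_{P,w}(y)\ll\|f\|_1\,q^{2\rho(H)-e\osc(H)}\prod_{o\cap S(w)\neq\emptyset}q^{-e\mu_o(H)} .
\]
In particular the kernels converge absolutely, and
\begin{equation}\label{single}
\sum_\cc|k_{P,\cc}(y)|\le\sum_w\Sigma_{P,w}(y)\ll\|f\|_1\,q^{2\rho(H)-e\osc(H)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Sigma_{P,w}$ is left invariant under $P_0(F)U_P(\A)$. By \eqref{red} we may assume that $y\in a\Omega$, and we may replace $H$ by $H_0(a)$. Put $b=\theta(a)$ and $H'=H_0(b)=\theta H$.

For a compact $\KK$-bi-invariant set $\Omega'$, put $\varphi(g)=\sup_{c,c'\in\Omega'}|f(cgc'\delta_0)|$. This function is $\KK$-bi-invariant. Since $f$ is $K$-bi-invariant, the supremum is over boundedly many translates, so $\|\varphi\|_1\ll\|f\|_1$. We claim that, for $\Omega'$ large enough,
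\[
\Sigma_{P,w}(y)\ll\Psi=\int_{[P_0]}\int_{[P_0]}\ \sum_{\gamma\in P_0(F)\dot wP_0(F)}\varphi(a^{-1}p_1^{-1}\gamma p_2b)\,dp_1\,dp_2 .
\]
Indeed, integrating first over $U_P(F)\bsl U_P(\A)$ replaces the integrand by
\[
\sum_{\gamma\in M_P(F)\cap P_0(F)\dot wP_0(F)}\int_{U_P(\A)}\varphi(a^{-1}p_1^{-1}\gamma up_2b)\,du .
\]
Here we may take $p_1$ and $p_2$ in a fixed compact subset of $(P_0\cap M_P)(\A)$. Then $a^{-1}p_1a$ and $b^{-1}p_2b$ stay in a fixed compact set, and for $\Omega'$ large this expression is at least $\Sigma_{P,w}(y)$.

Put $\phi(X)=\int_{P_0(\A)^1}\varphi(pg)\,dp$, where $g$ is any element with $H_0(g)=X$. Unfolding the integral over $p_1$ gives
\[
\Psi=q^{2\rho(H)}\int_{[P_0]}\ \sum_{\xi\in P_0(F)\bsl P_0(F)\dot wP_0(F)}\phi\big(H_0(\xi pb)-H\big)\,dp .
\]
Distinct simple roots satisfy $\alpha(\beta^\vee)\le0$. So by Lemma \ref{height}(ii), every $X=H_0(\xi pb)-H$ occurring here satisfies
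\[
\alpha(X)\ge\alpha(H'-H)-O(1)\quad\text{for }\alpha\in\Delta\smallsetminus S(w).
\]
By Lemma \ref{sph}(i), we have $\Psi\ll q^{\rho(H')+\rho(wH')}\sum_X\phi(X)q^{-2\rho(X)}$, the sum being over such $X$. Up to a constant, $\phi(X)q^{-2\rho(X)}$ is the integral of $\varphi$ over $\{H_0=X\}$. Lemmas \ref{sph}(ii) and \ref{height}(i), together with $\rho(H')=\rho(H)$ and $e\le m_\alpha$, now give
\[
\Psi\ll\|f\|_1\,q^{2\rho(H)-e\Theta},\qquad
\Theta=\sum_{\alpha\in S(w)}h_\alpha+\sum_{\alpha\notin S(w)}(h_\alpha-h_{\theta\alpha})^+,
\]
where $h_\alpha=\alpha(H')$, so that $\alpha(H)=h_{\theta\alpha}$.

We bound $\Theta$ orbit by orbit. Each of its terms is at least $-O(1)$. In an orbit $o$, start at a root where $h$ is largest and apply $\theta$ repeatedly. If $o$ meets $S(w)$, stop on first reaching $S(w)$; the terms encountered add up to at least $\max_oh$. Otherwise stop where $h$ is smallest; they add up to at least $\max_oh-\min_oh$. The values of $h$ on $o$ are those of the $\alpha(H)$, permuted. Hence $\Theta\ge\osc(H)+\sum_{o\cap S(w)\ne\emptyset}\mu_o(H)-O(1)$.
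\end{proof}

\subsection{Cancellation between two parabolic subspaces}

\begin{proposition}\label{cancel}
Let $\wt P\subsetneq\wt P'$ with $\Delta^{P'}=\Delta^P\cup o$ for some $o\in\wt\Delta$. If $y$ is $P'$-reduced and $H=H_0(y)$, then
\[
\sum_\cc|k_{P',\cc}(y)-k_{P,\cc}(y)|\ll\|f\|_1\,q^{2\rho(H)-e\osc(H)-e\mu_o(H)} .
\]
\end{proposition}

\begin{proof}
By \eqref{single} we may assume that $\mu_o(H)$ is large. By \eqref{red} for $P'$ we may assume that $y\in a\Omega$. The elements of $\wt M_{P'}(F)$ outside $\wt P(F)$ lie in cells for which $S(w)$ meets $o$. By Proposition \ref{cell}, their contribution satisfies the bound.

The other elements are the $\gamma\nu$ with $\gamma\in\wt M_P(F)$ and $\nu\in N(F)$, where $N=U_P\cap M_{P'}$. Put
\[
h_\gamma(n)=\int_{U_{P'}(\A)}f(y^{-1}\gamma nuy)\,du .
\]
This function is integrable on $N(\A)$ and right invariant under $N(\A)\cap yKy^{-1}$. Every root of $N$ is at least $\mu_o(H)-O(1)$ on $H_0(a)$. By Lemma \ref{grid}(i), $k_{P,\cc}(y)$ is the sum of the $h_\gamma(\nu)$ over the pairs $(\gamma,\nu)$ with $\kappa_P(\gamma)=\cc$. What is left of $k_{P',\cc}(y)$ is the same sum over the pairs with $\kappa_{P'}(\gamma\nu)=\cc$. By Lemmas \ref{trans} and \ref{grid}(ii), the absolute values of the differences add up to at most
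\[
2\sum_\gamma\sum_{\nu\in N(F)\cap Z_\gamma}|h_\gamma(\nu)|\ll q^{-e\mu_o(H)}\sum_{\gamma,\nu}|h_\gamma(\nu)|\le q^{-e\mu_o(H)}\sum_w\Sigma_{P',w}(y).
\]
We conclude by \eqref{single}.
\end{proof}

\part*{Part II: the remainder}

\section{The upper bound}\label{S4}

\subsection{Statement and steps of the proof}
By Proposition \ref{classes}, Theorem \ref{A} is a special case of the following result.

\begin{theorem}\label{Ae}
Theorem \ref{A} holds for every labelling of codimension $e$, with $E_e(T)$ in place of $E(T)$.
\end{theorem}

We cut the kernels by the partition \eqref{part}, whose parameter does not move with $T$. Section \ref{S3} bounds each piece, and we are left with a sum over a lattice. The function $\chi^T$ is described in \ref{subchi}, and the lattice sum is estimated in \ref{subsum}. Assertions (i) and (iii) are proved in \ref{subproof}, and (ii) in \ref{subpol}.

\subsection{The truncation function}\label{subchi}

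\begin{lemma}\label{chi}
There is a constant $c>0$, depending on $c_0$, with the following properties. Let $y$ be $G$-reduced and let $H=H_0(y)$ satisfy $\varpi_o(H-T)\le0$ for all $o$.
\begin{enumerate}
\item[(i)] If each $o$ satisfies $\varpi_o(H-T)\le-c$ or $\mu_o(H)\ge c$, then $\chi^T(y)=1$.
\item[(ii)] If $\wt G=G$ and $d_0(T)\ge3c$, then $\chi^T(y)=1$.
\end{enumerate}
In particular, $\chi^T=F^G_{P_0}(\cdot,T)$ if $\wt G=G$ and $d_0(T)$ is large.
\end{lemma}

\begin{proof}
Let $\xi$ lie in the cell of $w$. By Lemma \ref{height}(ii), the difference $\varpi_o(H_0(\xi y))-\varpi_o(H)$ is bounded above. It is zero if $o\cap S(w)=\emptyset$. It is negative if $o\cap S(w)\neq\emptyset$ and $\mu_o(H)$ is large. This gives (i).

In (ii), the hypothesis gives $\alpha(H-T)\ge2\varpi_\alpha(H-T)$ for each $\alpha\in\Delta$, so (i) applies. Finally, $F^G_{P_0}(\cdot,T)$ is the characteristic function of the $G(F)$-translates of those points of a Siegel set at which all $\varpi_\alpha(H-T)\le0$. The translates of the Siegel set cover $G(\A)$, so the last assertion follows from (ii).
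\end{proof}

\subsection{Estimate of a lattice sum}\label{subsum}
For $H\in\ag_0$, put $t_o=\varpi_o(H-T)$. Then
\[
\alpha_o(H-T)=\sum_{o'}C_{oo'}t_{o'},\qquad C_{oo'}=\alpha_o\Big(\sum_{\alpha\in o'}\alpha^\vee\Big).
\]
Up to a positive scaling of its rows, $C$ is the Gram matrix of an obtuse basis. For $o\ne o'$, the entry $C_{oo'}$ is negative if $o$ and $o'$ are neighbours, and zero otherwise. Hence the inverse of each principal submatrix $C_J$ has nonnegative entries, and they are positive if $J$ is connected.

Fix a lattice $\LL\subset\ag^G_{0,\mathbb Q}$ and a constant $c\ge0$. For $\emptyset\ne D\subset\wt\Delta$, let $\LL(D,T)$ be the set of $H\in\LL$ such that
\[
t_o\ge-c\ \text{ for }o\in D,\qquad t_o\le0\ \text{ and }\ \alpha_o(H)\ge-c\ \text{ for }o\notin D .
\]

\begin{lemma}\label{sum}
There is a form $\lambda_D=\sum_{o\in D}b_o\alpha_o$, with $b_o>0$ and $\sum b_o=1$, such that for all $\epsilon,\epsilon'>0$ and every $o\in D$,
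\[
\sum_{H\in\LL(D,T)}q^{-\epsilon\lambda_D(H-T)-\epsilon'\osc(H)}\ll_{\epsilon,\epsilon'}v_o(T).
\]
\end{lemma}

\begin{proof}
Take $(b_o)$ proportional to the row vector $(1,\dots,1)C_D^{-1}$. Let $\overline D$ consist of $D$ and its neighbours. The coefficient of $t_{o'}$ in $\lambda_D(H-T)$ is positive on $D$, negative on $\overline D\smallsetminus D$, and zero elsewhere. So, with $s=\sum_{o'\in\overline D}|t_{o'}|$, there is $\epsilon_0>0$ such that
\[
\lambda_D(H-T)\ge\epsilon_0s-O(1)\quad\text{on }\LL(D,T).
\]

Let $J$ be a connected component of $\wt\Delta\smallsetminus\overline D$, and put $t_J=(t_{o'})_{o'\in J}$. For $o'\in J$, the inequality $\alpha_{o'}(H)\ge-c$ gives $(-C_Jt_J)_{o'}\le|\alpha_{o'}(T)|+O(1+s)$. Applying $C_J^{-1}$, we get
\[
0\le-t_{o'}\ll1+s+\sum_{o''\in J}|\alpha_{o''}(T)| .
\]
Each $J$ is contained in one of the components that define $v_o(T)$. The vector $t$ lies in a translate of a fixed lattice. So, once its coordinates in $\overline D$ are given, there are $O((1+s)^{|\Delta|}v_o(T))$ possibilities for the others.

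Given $t$, the point $H$ lies in a translate of a fixed lattice of $(1-\theta)\ag_0^G$. Over it, the sum of $q^{-\epsilon'\osc(H)}$ is $O(1)$. It remains to sum $(1+s)^{|\Delta|}q^{-\epsilon\epsilon_0s}$ over the coordinates in $\overline D$, and this sum is $O(1)$.
\end{proof}

\subsection{Proof of \ref{Ae}(i) and (iii)}\label{subproof}
Split $f$ according to the fibres of the map $g\delta_0\mapsto H_G(g)$. The pieces lie in $L^1_K$ and their norms add up to $\|f\|_1$. So we may assume that $f$ is supported in one fibre. If some $k_{P,\cc}(y)$ is nonzero, then $(\theta-1)H_G(y)$ is determined. This leaves $O(1)$ values of $H_G(y)$ modulo $H_G(A_{\wt G}(\A))$. The projection of $H=H_Q(y)$ to $\ag_0^G$ lies in a fixed lattice $\LL$. Over each point of $\LL$, the relevant part of $\YY_Q$ therefore has measure $\ll q^{-2\rho(H)}$.

Insert \eqref{part} into each term of \eqref{kT}, and insert it with $P=G$ into $\chi^Tk_\cc$. This gives
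\[
k^T_\cc(x)-\chi^T(x)k_\cc(x)=\sum_Q\sum_{\xi\in Q(F)\bsl G(F)}F^Q(\xi x)R_{Q,\cc}(\xi x),
\]
where, with $H=H_Q(y)$,
\[
R_{Q,\cc}(y)=\sum_{\wt P:\,P\supset Q}\epsilon_P\,\tau_Q^P(H-T_1)\,\wh\tau_{\wt P}(H-T)\,k_{P,\cc}(y)-\tau_Q^G(H-T_1)\chi^T(y)k_\cc(y).
\]
Let $F^Q(y)=1$. After multiplying $y$ on the left by an element of $Q(F)$, we have $H_0(y)=H+O(1)$. So $y$ is $P$-reduced, for a fixed $c_0$, whenever $\tau_Q^P(H-T_1)=1$. Take a large constant $c$, greater than all the $\alpha(T_{1,Q})$, and put
\[
D=\{o:t_o>0\}\cup\{o:t_o>-c\text{ and }\mu_o(H)<c\}.
\]

Suppose that $D=\emptyset$. Then only $P=G$ contributes, and
\[
R_{Q,\cc}(y)=\tau_Q^G(H-T_1)(1-\chi^T(y))k_\cc(y).
\]
Each $o$ has $t_o\le-c$ or $\mu_o(H)\ge c$. In the second case $o\cap\Delta^Q=\emptyset$, so $\varpi_o(H_0(y)-T)=t_o\le0$. For $c$ large, Lemma \ref{chi}(i) gives $R_{Q,\cc}(y)=0$.

Suppose now that $D\neq\emptyset$. We claim that for \emph{every} $o\in D$,
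\begin{equation}\label{Rbound}
\sum_\cc|R_{Q,\cc}(y)|\ll\|f\|_1\,q^{2\rho(H)-e\osc(H)-e\mu_o(H)} .
\end{equation}
If $\mu_o(H)<c$, this follows by applying \eqref{single} to each term. Otherwise $t_o>0$, so $\chi^T(y)=0$. Moreover $o\cap\Delta^Q=\emptyset$, and $\alpha(H)>\alpha(T_{1,Q})$ for all $\alpha\in o$. So adding $o$ to $\Delta^P$, or removing it, changes neither the condition $P\supset Q$ nor the value of $\tau_Q^P(H-T_1)\wh\tau_{\wt P}(H-T)$. The terms thus come in pairs with opposite signs, and Proposition \ref{cancel} gives \eqref{Rbound}.

If some $R_{Q,\cc}(y)$ is nonzero, then $\alpha_o(H)\ge0$ whenever $t_o\le0$. Indeed, such an $o$ is contained in $\Delta^P$ for every $P$ that contributes. Hence $H$ projects into $\LL(D,T)$. Since $\lambda_D$ is a convex combination, we can choose $o\in D$ with $\alpha_o(H-T)\ge\lambda_D(H-T)$. By \eqref{Rbound} and \eqref{slack}, the left side of (iii) is
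\[
\ll\|f\|_1\sum_{D\ne\emptyset}\ \sum_{o\in D}q^{-e\alpha_o(T)}\sum_{H\in\LL(D,T)}q^{-e\lambda_D(H-T)-e\osc(H)/|\Delta|} .
\]
By Lemma \ref{sum}, this is $\ll\|f\|_1E_e(T)$, which proves (iii).

For (i), it remains to bound $\sum_\cc\int\chi^T|k_\cc|$. Use \eqref{part} with $P=G$ again. The relevant $H$ are dominant and satisfy $t_o\le O(1)$ for all $o$. So they lie over a finite subset of $\LL$, and \eqref{single} applies.\qed

\subsection{Proof of \ref{Ae}(ii)}\label{subpol}
We follow Arthur's argument \cite[\S2]{A2}. All parabolic subgroups here are standard and $\theta$-stable. Put
\[
\Gamma_Q(H,T)=\sum_{R\supset Q}\epsilon_R\,\tau_{\wt Q}^{\wt R}(H)\,\wh\tau_{\wt R}(H-T).
\]
We use three facts from \cite[1.7, 1.8, 2.9]{LW}. The function $\Gamma_Q(\cdot,T)$ factors through the projection to $V_Q=(\ag_Q^G)^\theta$, where it has compact support. We have $\tau_{\wt Q}^{\wt R}\wh\tau_{\wt R}\le\wh\tau_{\wt Q}$. Finally,
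\[
\wh\tau_{\wt P}(H-T)=\sum_{Q\supset P}\epsilon_Q\,\wh\tau_{\wt P}^{\wt Q}(H)\,\Gamma_Q(H,T).
\]

For $k\in\KK$ and $\delta\in\wt M_Q(\A)$, put $f_k(\delta)=\int_{U_Q(\A)}f(k^{-1}\delta uk)\,du$. There are finitely many of these functions. They are bi-invariant under a compact open subgroup. They are integrable, by the Iwasawa decomposition applied to the majorant $\varphi$ of Proposition \ref{cell}. Let $k^{M_Q,0}_\cc(f_k;\cdot)$ be the kernel \eqref{kT} for $\wt M_Q$, for the labelling $\kappa_Q$ of Lemma \ref{trans} and the parameter $0$.

Substitute the last identity in \eqref{kT} and write $x=umk$. The character $\omega$ is trivial on $U_Q(\A)$, so we get
\[
\JJ^T_\cc(f)=\sum_Q\sum_{X\in\LL_Q}\Gamma_Q(X,T)\,a_Q(X).
\]
Here $\LL_Q$ is the lattice image of $M_Q(\A)$ in $V_Q$. The number $a_Q(X)$ is the integral of $\omega(mk)k^{M_Q,0}_\cc(f_k;m)$ over $k\in\KK$ and over the fibre at $X$ of $A_{\wt G}(\A)M_Q(F)\bsl M_Q(\A)$. It converges absolutely by (i) for $\wt M_Q$, because the kernel of $A_{\wt G}(\A)A_{\wt M_Q}(F)\bsl A_{\wt M_Q}(\A)\to V_Q$ is compact. Translation by $z\in A_{\wt M_Q}(\A)$ multiplies $a_Q$ by $\omega(z)$, and these translations have finite index in $\LL_Q$. So $a_Q$ is a finite linear combination of unitary characters $q^{\lambda_0(X)}$.

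Consider then the entire function $\lambda\mapsto\sum_{X\in\LL_Q}\Gamma_Q(X,T)q^{\lambda(X)}$. For $\operatorname{Re}\lambda$ strictly antidominant, each term of $\Gamma_Q$ can be summed separately. The term indexed by $R$ is a sum over a rational simplicial cone whose vertex is the projection $T_R$ of $T$ to $V_R$. It equals $q^{\lambda(T_R)}$ times a meromorphic function of $\lambda$ that depends only on $T_R$ modulo $\LL_Q$. When $T$ runs over a lattice of $\ag_{0,\mathbb Q}$, these residue classes are periodic in $T$. Now take the constant term of the Laurent expansion at $\lambda_0$ along a generic line. We obtain a sum of the characters $q^{\lambda_0(T_R)}$ times polynomials in $T$ with periodic coefficients. This is in PolExp.\qed

\section{The lower bound}\label{S5}

In this section $\wt G=G$, $\omega=1$, and $f$ is as in Theorem \ref{B}. Implied constants may depend on $f$.

\subsection{The regular stratum}\label{regular}
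For $u\in U_0$ and $\alpha\in\Delta$, let $u_\alpha$ be the component of $j^{-1}(u)$ in the root space of $\alpha$. The map $u\mapsto u_\alpha$ is a $P_0$-equivariant homomorphism. Let $U^{\rm reg}$ be the set of $u\in U_0(F)$ with all $u_\alpha\neq0$, and let $\RR$ be the set of $G(F)$-conjugates of its elements. This is the regular $F$-stratum, and it is a union of classes \cite[1.4, 3.7.3]{Le}. If $G$ is split, it consists of the regular true unipotents. If $G=\mathrm{GL}_n(\mathcal D)$, it consists of the true unipotents with one Jordan block over $\mathcal D$.

An element $u$ of $U_0\cap\dot w^{-1}P_0\dot w$ has $u_\alpha=0$ whenever $w\alpha<0$. So, by the Bruhat decomposition, $P_0$ is the only minimal parabolic $F$-subgroup containing a given element of $U^{\rm reg}$. Hence $\RR\cap P_0(F)=U^{\rm reg}$, and $\RR$ is the disjoint union of the $\xi^{-1}U^{\rm reg}\xi$ for $\xi\in P_0(F)\bsl G(F)$. The same holds in each $M_P$.

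For $\gamma\in M_P(F)$, we have $\kappa_P(\gamma)\subset\RR$ if and only if $\gamma$ is in the regular stratum of $M_P$. Indeed, either condition makes $\gamma$ a true unipotent of $M_P$ \cite[4.2.1]{Le}. After conjugating it into $U_0\cap M_P$, both conditions say that $\gamma_\alpha\ne0$ for all $\alpha\in\Delta^P$.

For disjoint $I,J\subset\Delta$, define $P$ by $\Delta^P=I\cup J$ and put
\[
g_{I,J}(x)=\sum_\gamma\int_{U_P(\A)}f(x^{-1}\gamma ux)\,du\ \ge0,\qquad g_I=g_{I,\emptyset}.
\]
The sum is over the $\gamma\in(U_0\cap M_P)(F)$ with $\gamma_\alpha\ne0$ for $\alpha\in I$ and $\gamma_\alpha=0$ for $\alpha\in J$. By the above,
\begin{equation}\label{unfold}
\sum_{\cc\subset\RR}k_{P,\cc}(x)=\sum_{\xi\in P_0(F)\bsl P(F)}g_{\Delta^P}(\xi x).
\end{equation}

\begin{lemma}\label{g}
There are constants $c_0,c_1>0$ such that the following holds, with $H=H_0(x)$.
\begin{enumerate}
\item[(i)] If $g_{I,J}(x)\neq0$, then $\alpha(H)\ge-c_0$ for all $\alpha\in I$.
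\item[(ii)] If $\alpha(H)\ge c_1$ for all $\alpha\in J$, then
\[
\sum_{J'\subset J}(-1)^{|J'|}g_{I\cup J'}(x)=g_{I,J}(x)\ll q^{2\rho(H)-\sum_{\alpha\in J}m_\alpha\alpha(H)} .
\]
\item[(iii)] If $\beta(H)\ge c_1$ for all $\beta\in\Delta$, then $g_{\Delta\smallsetminus\{\alpha\},\{\alpha\}}(x)\gg q^{2\rho(H)-m_\alpha\alpha(H)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{red} for $P_0$ to assume that $x\in U_0(\A)a\Omega$. If a term is nonzero, then $\alpha(a)^{-1}\gamma_\alpha$ lies in a fixed compact set. For $\alpha\in I$ the vector $\gamma_\alpha$ is rational and nonzero, so $|\alpha(a)|\gg1$ by the product formula.

In (ii), all terms vanish unless $x$ is $P$-reduced, where $\Delta^P=I\cup J$. So we may assume that $x\in a\Omega$. By Lemma \ref{grid}(i), $g_{I\cup J'}(x)$ is the sum of $\int_{U_P(\A)}f(x^{-1}\gamma ux)\,du$ over the $\gamma\in(U_0\cap M_P)(F)$ with $\gamma_\alpha\neq0$ for $\alpha\in I\cup J'$. Inclusion--exclusion gives the identity. Each integral is $\ll\prod|\beta(a)|^{m_\beta}$, the product being over the roots of $U_P$. By \eqref{RR}, the number of nonzero terms of $g_{I,J}(x)$ is $\ll\prod|\beta(a)|^{m_\beta}$, the product being over the roots of $U_0\cap M_P$ that are not in $J$. This gives the bound.

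In (iii) we may again assume that $x\in a\Omega$. For $\Lambda$ small enough, $f(x^{-1}\gamma x)=f(1)$ whenever each coordinate of $j^{-1}(\gamma)$ of weight $\beta$ lies in $\beta(a)\Lambda$. Count these $\gamma$ by \eqref{RR}. For $c_1$ large, the conditions $\gamma_\beta\neq0$ cost at most a constant factor.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $H=H_0(x)$ and $t_\alpha=\varpi_\alpha(H-T)$, and let now $D=\{\alpha:t_\alpha>0\}$. By \eqref{unfold},
\[
\JJ^T_\RR(f)-\II^T_\RR(f)=\int_{\YY_{P_0}}g^T(x)\,dx,\qquad
g^T=\sum_{I\supset\Delta\smallsetminus D}(-1)^{|\Delta\smallsetminus I|}g_I-\chi^Tg_\Delta .
\]
The estimates below show that this integral converges absolutely. Let $\LL$ be the image of $M_0(\A)$ in $\ag_0^G$. The part of $\YY_{P_0}$ over $H\in\LL$ has measure a constant times $q^{-2\rho(H)}$. We split the integral according to $D$, and we take $d_0(T)$ large.

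\medskip
\textit{\S1. The case $D=\emptyset$. ---} Here $g^T=(1-\chi^T)g_\Delta$. This vanishes by Lemmas \ref{g}(i) and \ref{chi}(ii).

\medskip
\textit{\S2. An upper bound for $D\neq\emptyset$. ---} Here $\chi^T(x)=0$. By Lemma \ref{g}(i), $g^T$ is supported over $\LL(D,T)$, defined with $c=c_0$. Apply Lemma \ref{g}(ii) with $J=\{\alpha\in D:\alpha(H)\ge c_1\}$, for each fixed value of $I\smallsetminus J$. We get
\[
|g^T(x)|\ll q^{2\rho(H)-\sum_{\alpha\in D}m_\alpha\alpha(H)^+}.
\]
Let $\lambda_D=\sum b_\alpha\alpha$ be as in Lemma \ref{sum}. Let $\eta$ be the minimum of $m_\alpha/b_\alpha$ on $D$, attained at $\alpha_0$. For some $\epsilon>0$,
\[
\sum_{\alpha\in D}m_\alpha\alpha(H)^+\ge\eta\lambda_D(H)\ge m_{\alpha_0}\alpha_0(T)+\epsilon(|D|-1)d_0(T)+\eta\lambda_D(H-T).
\]
By Lemma \ref{sum}, the integral of $|g^T|$ over this part is
\begin{equation}\label{Dbound}
\ll v_{\alpha_0}(T)\,q^{-m_{\alpha_0}\alpha_0(T)}\cdot q^{-\epsilon(|D|-1)d_0(T)} .
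\end{equation}

\medskip
\textit{\S3. A lower bound for $D=\{\alpha\}$. ---} Here $\alpha(H)>\alpha(T)\ge c_1$. So Lemma \ref{g}(ii) gives $g^T=-g_{\Delta\smallsetminus\{\alpha\},\{\alpha\}}\le0$.

Choose $c_2$ so that every cube of side $c_2$, in the coordinates $t$, contains a point of $\LL$ in its interior. Take $0<t_\alpha\le c_2$, and $-c_2\le t_\beta\le0$ for each neighbour $\beta$ of $\alpha$. For each component $J$ of the rest of the diagram, let $\beta_J\in J$ be a root that is largest on $T$. The entries of $C_J^{-1}$ are positive, so the open set
\[
\{z\in\mathbb R^J_{>0}:(C_Jz)_{\beta_J}<1\text{ and }(C_Jz)_\beta<0\text{ for }\beta\neq\beta_J\}
\]
is nonempty. Fix a cube $\square_J$ in it, and take $-t_J\in\frac12\beta_J(T)\square_J$.

These conditions define $\gg\prod_J\beta_J(T)^{|J|}\gg v_\alpha(T)$ points of $\LL$. At each of them we have $D=\{\alpha\}$, $\alpha(H)=\alpha(T)+O(1)$, and $\beta(H)\ge\frac12\beta(T)-O(1)\ge c_1$ for all $\beta\in\Delta$. By Lemma \ref{g}(iii), the integral of $-g^T$ over the part $D=\{\alpha\}$ is $\gg v_\alpha(T)q^{-m_\alpha\alpha(T)}$.

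\medskip
By \S3 and \eqref{Dbound}, the parts with $|D|=1$ contribute $\asymp\sum_\alpha v_\alpha(T)q^{-m_\alpha\alpha(T)}$ to $\II^T_\RR(f)-\JJ^T_\RR(f)$. By \eqref{Dbound}, the parts with $|D|\ge2$ contribute $O(q^{-\epsilon d_0(T)})$ times that sum.\qed

\subsection{Proof of Corollary \ref{Cor}}
Since $\RR$ is a union of classes, Theorems \ref{B} and \ref{A} give
\[
\sum_{\alpha\in\Delta}v_\alpha(T)q^{-m_\alpha\alpha(T)}\ll\Rem(T)\ll E(T).
\]
If $G$ is split, all $m_\alpha$ equal $1$, which gives (i). For $\mathrm{GL}_n(\mathcal D)$, all $m_\alpha$ equal $m$. Theorem \ref{Ae}, applied to the labelling of Proposition \ref{GLD}, improves the upper bound to $E_m(T)$. This gives (ii).

If no two simple roots are orthogonal, then all $v_\alpha$ equal $1$, and $E(T)\le|\Delta|q^{-d_0(T)}$. If $\alpha$ and $\beta$ are orthogonal, then $v_\alpha(T)\ge\beta(T)$. So $\Rem(T)\gg1$ as soon as $\beta(T)\ge q^{m_\alpha\alpha(T)}$, however large $d_0(T)$ is. This gives (iii).\qed

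\end{document}
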